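\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{notation}[definition]{Notation}
\newtheorem{convention}[definition]{Convention}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thmintro}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\of}{\mathfrak o}
\newcommand{\af}{\mathfrak a}
\newcommand{\bfr}{\mathfrak b}
\newcommand{\df}{\mathfrak d}
\newcommand{\pf}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
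\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\sL}{\mathscr L}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sP}{\mathscr P}
\newcommand{\Ver}{\mathsf V}
\newcommand{\Fr}{\mathsf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\co}{co}

\title[Eisenstein-Kronecker classes without smoothing]{Eisenstein-Kronecker classes without smoothing and Katz's $p$-adic measure at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain Katz's Eisenstein measure for a totally real field from equivariant coherent cohomology classes on abelian schemes, for every prime $p$ and with no smoothing factor. This removes from a theorem of Gamarra Segovia the hypotheses that $p$ is odd and unramified and that the residue function has trace zero and vanishes at the origin. The comparison extends from the units to a larger range, whose optimality we show to be equivalent to Leopoldt's conjecture. Both comparisons follow from an integral formula for the $q$-expansion of the classes, which we prove for $\GL_r$ over the ring of integers for every $r$.
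\end{abstract}

\maketitle

\begin{footnotesize}
\noindent 2020 \textit{Mathematics Subject Classification.} Primary 11F41, 11G18; Secondary 11F75, 11R42.\\
\textit{Keywords:} Eisenstein-Kronecker classes; Hilbert modular forms; $p$-adic measures; $q$-expansions.
\end{footnotesize}

\tableofcontents

\section*{Introduction}

\subsubsection*{Katz's Eisenstein measure}

Let $F$ be a totally real field of degree $g$, with ring of integers $\of$ and discriminant $d_F$. Put $\of_p:=\of\otimes\Z_p$ and $G:=(\of_p^\times)^2$. Congruences between Hilbert Eisenstein series underlie the $p$-adic $L$-functions of Deligne-Ribet \cite{DR} for $F$ and those of Katz \cite{Katz} for its CM extensions. Katz collects these congruences in one measure on a quotient of $G$, with values in the ring $V$ of $p$-adic Hilbert modular forms. It has a variant $\mu_{\Gamma,KE}(f)$ for each subgroup $\Gamma\le\of^\times$ of finite index and each $\Gamma$-invariant function $f$ on $(\of/l\of)^2$, where $p\nmid l$. Katz's own measure is the case $\Gamma=\of^\times$, $l=1$, $f=1$. These measures exist for every $p$, but their definition starts from complex analytic series.

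\subsubsection*{Eisenstein-Kronecker classes}

For elliptic curves, Bannai-Kobayashi \cite{BK} and Sprang \cite{Sprang} found an algebraic source for such measures in the Poincar\'e bundle. Kings-Sprang \cite{KS} extended this to higher dimensions. They attach an equivariant coherent cohomology class to a function $f$ of trace zero on torsion points, and expand it at a torsion point $x$ outside the support of $f$.

Gamarra Segovia \cite{GS} applied their construction over the Hilbert moduli space and obtained measures $\mu_{\Gamma,\mathcal A}(f,x)$ on $G/H(\Gamma)$. Here $H(\Gamma)$ is the closure of $\{(\gamma^{-1},\gamma):\gamma\in\Gamma\}$. His main result \cite[Theorem 1]{GS} is
\begin{equation}\label{eq:GS}
\frac{(-1)^{g(g+1)/2}}{\sqrt{d_F}}\,\mu_{\Gamma,\mathcal A}(f,0)=(\mathrm{inv}\times\mathrm{id})_*\mu_{\Gamma,KE}(f).
\end{equation}
It is proved for $p\nmid 2d_F$, for $\Gamma$ acting trivially modulo $l$, and for $f$ with $\sum_tf(t)=0$ and $f(0)=0$. (For $p=2$, a remark in \cite[\S3.1]{GS} indicates a version with denominators.) The conditions on $f$ exclude Katz's own measure. In \cite[Theorem 2]{GS} it is obtained only after applying a non-invertible smoothing operator.

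The trace zero classes have also been used at non-ordinary primes \cite{KS26} and for $\GL_r$ \cite{Du,Liu}. Liu works on a fixed CM abelian variety, allows ramified primes, and removes the auxiliary factors afterwards in an algebra of measures.

\subsubsection*{Main results}

We show that the trace zero condition can be dropped on the abelian scheme itself. When $p$ is nilpotent on the base, the formal torus of an ordinary abelian scheme acts on its sheaf of top differentials and splits it into eigensheaves. Only the trivial eigensheaf has cohomology. On the others there is a unique equivariant class with any prescribed invariant residue, and these are the only eigensheaves that contribute to a measure on the units.

\begin{thmintro}[Theorem \ref{thm:katz}]\label{intro1}
Let $p$ be any prime, $l$ a positive integer prime to $p$, $\Gamma\le\of^\times$ any subgroup of finite index, and $f\colon(\of/l\of)^2\to\Z_p[\zeta_l]$ any $\Gamma$-invariant function. The classes with residue $f$ define a measure $\mu_\Gamma(f)\in\Meas(G/H(\Gamma),V)$, and
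\[
\mu_\Gamma(f)=(\mathrm{inv}\times\mathrm{id})_*\mu_{\Gamma,KE}(f).
\]
In particular, $\Gamma=\of^\times$, $l=1$, $f=1$ gives Katz's measure itself.
\end{thmintro}

For $f$ of trace zero our classes are those of Kings-Sprang (Proposition \ref{prop:KS}). The factor in \eqref{eq:GS} comes from the choice of a volume form and an orientation, and the measures $\mu_{\Gamma,\mathcal A}(f,x)$ with $x\ne0$ are identified as well (Remark \ref{rem:GS}).

Next we leave the units. Let $X',Y'\subset\of_p$ be non-empty $\Gamma$-stable compact open sets. We call $Z=X'\times Y'$ \emph{admissible for $f$} if
\begin{equation}\label{eq:adm}
\Big(0\notin X'\ \text{ or }\ \sum_tf(t)=0\Big)\qquad\text{and}\qquad\Big(0\notin Y'\ \text{ or }\ f(0)=0\Big).
\end{equation}
For the functions $f$ allowed in \eqref{eq:GS}, the whole of $\of_p^2$ is admissible. Write $\widehat G_{1,Hf,\Gamma}\in V[1/p]$ for the weight one Eisenstein series attached to $f$ and to a locally constant $\Gamma$-invariant function $H$ on $Z$.

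\begin{thmintro}[Theorems \ref{thm:range} and \ref{thm:sharp}]\label{intro2}
Assume that $\Gamma$ is torsion-free and consists of units of norm $1$.
\begin{enumerate}
\item If $Z$ is admissible, the classes define a $V$-valued measure $\nu_\Gamma(f)$ on the invariant functions on $Z$, and $\int H\,d\nu_\Gamma(f)=\widehat G_{1,Hf,\Gamma}$, constant term included.
\item If $Z$ is not admissible, the distribution $H\mapsto\widehat G_{1,Hf,\Gamma}$ on $Z$ is unbounded if and only if Leopoldt's conjecture holds for $(F,p)$.
\end{enumerate}
\end{thmintro}

So the range in (1) is optimal exactly when Leopoldt's conjecture holds, for instance when $F/\Q$ is abelian \cite{Brumer}. The integrality of the constant terms in (1) is known from \cite{CN,DR}; the new point is the identity. Part (2) uses Colmez's residue formula \cite{Colmez}, and is a variant of the criteria of Serre \cite{Serre78} and Gras \cite{Gras} in terms of denominators of zeta values.

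The proof of \eqref{eq:GS} uses a computation with currents and the density of CM points. We work instead on the Tate abelian scheme modulo $p^m$. This keeps track of torsion, and it applies to every power of the abelian scheme.

\begin{thmintro}[Theorem \ref{thm:qexp}]\label{intro3}
Let $r\ge1$, let $\Gamma\le\GL_r(\of)$ be any subgroup, let $f$ be an invariant function on the $l$-torsion of the $r$-th power of a test object, and let $Z\subset\of_p^r\times\of_p^r$ be admissible. There is a canonical class $\vartheta_\Gamma(f)$ of degree $rg-1$ for $\Gamma$, with values in measures on $Z$ in the sense of Definition \ref{def:theta}. For $\xi\ne0$, its coefficient of $q^\xi$ is
\[
\sum_{(a,b)\in Z,\ a\cdot b=\xi}\phi_f(a,b)\,[S_{a,b}]\,\delta_{(a,b)}.
\]
Here $(a,b)$ runs over a lattice, $\phi_f$ is a finite Fourier transform of $f$, and $S_{a,b}$ is the cycle of positive definite matrices $Q$ with $b\in\R_{>0}Qa$. The constant term vanishes if $0\notin X'$ and $0\notin Y'$.
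\end{thmintro}

This includes the full group $\GL_r(\of)$ with $f=1$. For $r>1$ we do not compute the constant term when $Z$ meets an axis. For $F=\Q$ and constant complex coefficients, a Fourier expansion in terms of these cycles was proved by Branchereau \cite{Bra}, for a theta lift close to that of Bergeron-Charollois-Garc\'ia \cite{BCG}. Our use of trace-compatible systems follows Beilinson-Kings-Levin \cite{BKL}. Equivariant coherent classes on the torus that appears at the cusp were introduced by Bannai-Hagihara-Yamada-Yamamoto \cite{BHYY}.

\subsubsection*{Overview}

The first section fixes notation and recalls the Eisenstein series. The second constructs the classes, compares them with those of Kings-Sprang and proves Theorem \ref{intro3}. The third deduces Theorems \ref{intro1} and \ref{intro2}.

\section{Hilbert modular forms and Eisenstein series of weight one}

The material in this section is standard. We follow the normalizations of \cite{Katz}, which places no condition on $p$.

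\subsection{Test objects and \textit{q}-expansions}

\begin{notation}
The field $F$ is totally real of degree $g\ge1$, with different $\df$, norm $N$ and trace $\Tr$. We fix a prime $p$, an integer $l\ge1$ prime to $p$, and an integral ideal $\bfr$ prime to $p$. We fix embeddings of $\overline\Q$ into $\C$ and $\C_p$, and put $W:=\Z_p[\zeta_l]$. Results over the valuation ring of $\C_p$ follow from ours by extension of scalars.
\end{notation}

A \emph{test object} over a $W$-algebra $R$ is a $\bfr^{-1}$-polarized Hilbert-Blumenthal abelian scheme $B/R$, with an isomorphism $(\of/l\of)^2\cong B[l]$ of fixed determinant and an embedding $\beta\colon\mu_{p^\infty}\otimes\df^{-1}\hookrightarrow B$. Suppose that $p$ is nilpotent in $R$. Then $\beta$ identifies $\widehat B$ with the formal torus with character group $\of_p$, and the polarization identifies $B[p^\infty]/\widehat B$ with $\of_p\otimes\Q_p/\Z_p$. An element of $V$ is a rule that assigns an element of $R$ to each such test object, compatibly with isomorphisms and base change.

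For $k=W/p^mW$, let $k((q))$ be the ring of series $\sum_{\xi\in l^{-1}\bfr}c_\xi q^\xi$ that have, for each $C$, only finitely many terms with $\Tr\xi\le C$. We write $\co_\xi$ for the coefficient of $q^\xi$. Over this ring we have the test object
\[
\mathrm{Tate}(q)=(\Gm\otimes\df^{-1})/q^{\bfr}
\]
of \cite[\S1.1]{Katz}, with its canonical $\beta$ and a level $l$ structure that we fix. The characters of the torus are written $u^a$ for $a\in\of$, and $u^a(q^b)=q^{ab}$ for $b\in l^{-1}\bfr$. The sign in the identification of the \'etale quotient is such that a $p^n$-th root of $q^b$ corresponds to $b/p^n$, for $b\in\bfr$.

We use the \emph{$q$-expansion principle} in the following form: an element of $V[1/p]$ is determined by its coefficients $\co_\xi$, and it lies in $V$ if and only if they all lie in $W$. See \cite[\S1.9]{Katz}, \cite[\S\S4--5]{DR} and \cite[Chapter 4]{Hida}.

\subsection{The Eisenstein series and Katz's measure}

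Let $\Gamma\le\of^\times$ have finite index. It acts on $\of_p^2$ by $\gamma(x,y)=(\gamma^{-1}x,\gamma y)$, and on $(\of/l\of)^2$ by multiplication. A function $H$ on $\of_p^2$ has \emph{parity one} if $H(\gamma(x,y))=N(\gamma)H(x,y)$. We view a $\Gamma$-invariant function $f$ on $(\of/l\of)^2$ as a function on $\mathrm{Tate}(q)[l]$, and set
\begin{equation}\label{eq:phi}
\phi_f(a,b):=\sum_{\zeta}f(\zeta q^{-b})\,u^a(\zeta)^{-1}\qquad(a\in\of,\ b\in l^{-1}\bfr),
\end{equation}
where $\zeta$ runs over the $l$-torsion of the torus. We extend $\phi_f$ by zero to $F^2$.

Suppose first that $H$ and $f$ take integer values, and that $H$ has parity one and is constant modulo $p^n$. Define $PH$ by
\[
H(x,y)=\sum_{m\in p^{-n}\df^{-1}/\df^{-1}}PH(m,y)\,e^{2\pi i\Tr(xm)}.
\]
The series $G_{1,Hf,\Gamma}$ of \cite[\S3.2]{Katz} and \cite[\S1.4]{GS} is the holomorphic form of parallel weight one and finite level whose value at the lattice $2\pi i(\df^{-1}+\bfr z)$ is
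\[
\frac{(-1)^g}{(2\pi i)^g\sqrt{d_F}}\sum_{(m,b)}\frac{PH(m_p,b)\,f(e^{-2\pi im_l}q^{-b})}{N(m+bz)\,|N(m+bz)|^{2s}}\Bigg|_{s=0}.
\]
The sum runs over the non-zero elements of $(lp^n)^{-1}\df^{-1}\times l^{-1}\bfr$ modulo multiplication by $\Gamma$, and $m_p$, $m_l$ are the $p$-primary and $l$-primary parts of $m$ modulo $\df^{-1}$. (The arguments of $PH$ and $f$ are read in this way in the proofs of \cite[\S2.2]{GS}.) We do not assume that $H$ is supported on $G$.

For a periodic function $\psi$ on a fractional ideal with $\psi(\gamma x)=N(\gamma)\psi(x)$, put
\[
L(\psi):=\sum_{x\in F^\times/\Gamma}\psi(x)\,\sgn N(x)\,|N(x)|^{-s}\Big|_{s=0}.
\]
By the Klingen-Siegel theorem, this is rational when $\psi$ is.

\begin{proposition}[Hecke; see {\cite[\S3.2]{Katz}}, {\cite[\S6]{DR}}]\label{prop:hecke}
The coefficients of $G_{1,Hf,\Gamma}$ vanish unless $\xi\gg0$ or $\xi=0$, and
\begin{align}
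\co_\xi&=\sum_{(a,b)\bmod\Gamma,\ ab=\xi}\sgn N(a)\,H(a,b)\,\phi_f(a,b)\qquad(\xi\gg0),\label{eq:coef}\\
\co_0&=2^{-g}L\big((H\phi_f)(\cdot,0)\big)+2^{-g}L\big((H\phi_f)(0,\cdot)\big).\label{eq:const}
\end{align}
\end{proposition}

\begin{proof}
We recall the classical computation in order to check the constants. For $b\ne0$, apply Poisson summation to each coset of $\df^{-1}$. This lattice has covolume $d_F^{-1/2}$ and dual $\of$. At $s=0$, the integral $\int_\R(x+w)^{-1}|x+w|^{-2s}e^{-2\pi iax}dx$ equals $-2\pi i\sgn(a)e^{2\pi iaw}$ if $a\operatorname{Im}w>0$, equals $0$ if $a\operatorname{Im}w<0$, and equals $-\pi i\sgn\operatorname{Im}w$ if $a=0$. The sum over the cosets produces $H(a,b)\phi_f(a,b)$. This gives \eqref{eq:coef} and the second term of \eqref{eq:const}. The terms with $b=0$ give the first term, by Hecke's functional equation.
\end{proof}

Hence $G_{1,Hf,\Gamma}$ defines an element $\widehat G_{1,Hf,\Gamma}\in V[1/p]$ with the same expansion \cite[Theorem 1.10.15]{Katz}. We extend this by linearity to $W$-valued $H$ and $f$. If $H$ is supported on $G$, the constant term vanishes and the series lies in $V$. Passing to the limit defines $\widehat G_{1,Hf,\Gamma}\in V$ for all continuous $H$ of parity one on $G$, and \eqref{eq:coef} still holds.

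\begin{definition}[{\cite[4.2.5]{Katz}}, {\cite[\S1.4]{GS}}]
For continuous $H$ on $G$ that is invariant under the diagonal action of $\Gamma$, put $\int H\,d\mu_{\Gamma,KE}(f):=\widehat G_{1,H'f,\Gamma}$, where $H'(x,y)=N(x)^{-1}H(x^{-1},y)$.
\end{definition}

Equivalently, for continuous $H$ on $G/H(\Gamma)$,
\begin{equation}\label{eq:KE}
\int H\,d(\mathrm{inv}\times\mathrm{id})_*\mu_{\Gamma,KE}(f)=\widehat G_{1,(N(x)^{-1}H)f,\Gamma}.
\end{equation}

\section{Construction of the classes and their \textit{q}-expansion}

We first construct the classes on an arbitrary ordinary abelian scheme with a group action. We then compute them on powers of $\mathrm{Tate}(q)$. Throughout, $H^i(-,\Gamma;-)$ denotes the cohomology of equivariant abelian sheaves.

\subsection{The Verschiebung tower}

\begin{notation}\label{not:A}
Let $R$ be a ring in which $p$ is nilpotent, $A/R$ an abelian scheme of relative dimension $d\ge1$, and $\Gamma$ a group acting on $A/R$ by group automorphisms. We suppose given an equivariant identification of $A[l]$ with a constant group, and equivariant isomorphisms
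\[
\widehat A\cong\Hom(X,\widehat{\mathbb G}_m),\qquad A[p^\infty]/\widehat A\cong Y\otimes\Q_p/\Z_p,
\]
where $X$ and $Y$ are $\Z_p[\Gamma]$-modules, free of rank $d$ over $\Z_p$. A subscript $n$ on a subset of $X$, $Y$ or $X\times Y$ denotes its image modulo $p^n$. The character of $\widehat A$ given by $a\in X$ is $u^a$. We fix a basis $e_1,\dots,e_d$ of $X$ and let $\eta$ be the invariant form $\bigwedge_i d\log u^{e_i}$. The group $\Gamma$ acts on $\eta$ through the character $\eps:=\det(\,\cdot\mid X)$.
\end{notation}

Put $C_n:=\widehat A[p^n]=\Spec R[X_n]$ and $A_n:=A/C_n$. Let $\Fr\colon A_n\to A_{n+1}$ be the projection, and let $\Ver\colon A_{n+1}\to A_n$ be the isogeny with $\Ver\Fr=p$. The isogeny $\Ver^n\colon A_n\to A$ is \'etale with kernel $Y_n$. We use it to identify the formal group, the $l$-torsion and the invariant forms of $A_n$ with those of $A$. Thus $\widehat A\times Y_n\times A[l]$ is a subgroup of $A_n$. Write $\Omega_n:=\Omega^d_{A_n/R}=\cO_{A_n}\eta$. All inverse systems below are formed with the traces $\Ver_*\Omega_{n+1}\to\Omega_n$.

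The group $C_j$ is infinitesimal, so its translation action on $A_n$ preserves every open subset. It is also diagonalizable. The action therefore gives a decomposition of sheaves of $R$-modules
\[
\Omega_n=\bigoplus_{a\in X_j}\Omega_n(a),
\]
where $h\eta$ lies in $\Omega_n(a)$ if $h(z+t)=u^a(t)h(z)$ for all points $t$ of $C_j$.

\begin{definition}
Let $X'\subset X$ be a $\Gamma$-stable compact open set. Choose $j$ such that $X'$ is a union of cosets of $p^jX$, and put $\Omega_n[X']:=\bigoplus_{a\in X'_j}\Omega_n(a)$.
\end{definition}

This is an equivariant direct summand of $\Omega_n$, independent of $j$. It is preserved by the traces, because $\Ver$ commutes with translation by $\widehat A$. Recall that an inverse system is \emph{pro-zero} if each term receives the zero map from some later term.

\begin{lemma}\label{lem:vanish}
If $0\notin X'$, then $H^i(A_n,\Omega_n[X'])=0$ for all $i$. If $0\in X'$, then $H^i(A_n,\Omega_n[X'])=H^i(A_n,\Omega_n)$, and this system is pro-zero for $i<d$.
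\end{lemma}

\begin{proof}
The module $H^i(A_n,\Omega_n)$ is finite locally free and commutes with base change. Translation gives a homomorphism from $A_n$ to its automorphism group. That group is affine, so the homomorphism is trivial. Hence $C_j$ acts trivially, and only $\Omega_n(0)$ has cohomology.

By Serre duality, the trace on $H^i$ is the transpose of $\Ver^*$ on $H^{d-i}(\cO)=\bigwedge^{d-i}H^1(\cO)$. The kernel of $\Fr$ is multiplicative, so $\Fr^\vee$ is \'etale and $\Fr^*$ is bijective on $H^1(\cO)$. Since $\Fr^*\Ver^*=p$, the map $\Ver^*$ on $H^1(\cO)$ is divisible by $p$. So the trace is divisible by $p$ for $i<d$, and $p$ is nilpotent.
\end{proof}

For a section $t$ of $A_n$, the local cohomology $H^i_t(A_n,\Omega_n)$ vanishes for $i<d$. In degree $d$ it contains the fundamental class $[t]$. This is represented locally by the \v Cech cocycle $dz_1\wedge\dots\wedge dz_d/(z_1\cdots z_d)$, for any local equations $z_1,\dots,z_d$ of $t$. Fundamental classes are compatible with automorphisms, base change and \'etale traces. All of them have the same image in $H^d(A_n,\Omega_n)\cong R$, and this image is a generator.

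Let $f\colon A[l]\to R$ be $\Gamma$-invariant, and let $D\subset A[l]$ be a $\Gamma$-stable set containing its support. By the vanishing in degrees below $d$, we have
\[
[f]:=\sum_{t\in D}f(t)[t]\in H^d_D(A_n,\Omega_n)^\Gamma=H^d_D(A_n,\Gamma;\Omega_n).
\]
Let $[f]_{X'}$ be the component of $[f]$ in the summand $\Omega_n[X']$. We call the connecting map of a localization sequence the \emph{residue}.

\begin{proposition}\label{prop:kappa}
Assume that $0\notin X'$ or that $\sum_tf(t)=0$. There is a unique element
\[
(\kappa_n(f))_n\in\varprojlim_nH^{d-1}(A_n\setminus D,\Gamma;\Omega_n[X'])
\]
such that each $\kappa_n(f)$ has residue $[f]_{X'}$. Uniqueness also holds on the smaller open sets $A_n\setminus(D+Y_n)$.
\end{proposition}

\begin{proof}
With coefficients in $\Omega_n[X']$, we have an exact sequence of inverse systems
\[
H^{d-1}(A_n,\Gamma)\to H^{d-1}(A_n\setminus D,\Gamma)\to H^d_D(A_n,\Gamma)\to H^d(A_n,\Gamma).
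\]
Apply Lemma \ref{lem:vanish} to the spectral sequence $H^i(\Gamma,H^j(A_n))\Rightarrow H^{i+j}(A_n,\Gamma)$. It shows that the first system is pro-zero, and that so is the kernel of $H^d(A_n,\Gamma)\to H^d(A_n)$. By assumption, the images of the $[f]_{X'}$ lie in this kernel. They are compatible with the traces, so they vanish.

The set of classes with residue $[f]_{X'}$ is thus non-empty at each level. Since the first system is pro-zero, the set at level $n'$ has a single image at level $n$ once $n'$ is large. These images form the unique compatible system. The same first term occurs in the sequence for $D+Y_n$, which gives the last assertion.
\end{proof}

By uniqueness, the classes $\kappa_n(f)$ are linear in $f$. They are compatible with base change, with enlarging $D$, and with shrinking $\Gamma$ or $X'$. The class $\kappa_n(f)$ for $A$ is the class $\kappa_0(f)$ for $A_n$. If $\Gamma$ fixes $x\in A[l]$, then the pullback of $\kappa_n(f)$ under translation by $x$ is $\kappa_n(f(\cdot+x))$.

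Now let $Y'\subset Y$ be another $\Gamma$-stable compact open set, and assume that $Z=X'\times Y'$ is admissible for $f$ in the sense of \eqref{eq:adm}. Take $D$ to be the support of $f$, and take $n$ so large that $Z$ is a union of cosets modulo $p^n$. By the second condition in \eqref{eq:adm}, the finite subscheme $C_n\times Y'_n\subset A_n$ is disjoint from $D$. It is affine, and its module of functions is $R[X_n\times Y'_n]$. Sections of $\Omega_n[X']$ restrict to elements of $R[Z_n]\eta$.

\begin{definition}\label{def:theta}
Let $\vartheta_n$ be the restriction of $\kappa_n(f)$ to $C_n\times Y'_n$, divided by $\eta$. We put
\[
\vartheta_\Gamma(f):=(\vartheta_n)_n\in\varprojlim_nH^{d-1}\big(\Gamma,R[Z_n](\eps)\big).
\]
\end{definition}

The $\vartheta_n$ are compatible because $C_n\times Y'_{n+1}$ is the preimage of $C_n\times Y'_n$ under $\Ver$, and the trace sums over the fibres. Note that $\varprojlim_nR[Z_n]=\Meas(Z,R)$, with $u^a$ corresponding to the Dirac mass at $a$.

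\subsection{Comparison with the classes of Kings-Sprang}

The next statement is not used in the proofs of our theorems. It shows that we have extended the construction of \cite{KS,GS}. Let $\widehat\sP$ be the completion of the Poincar\'e bundle $\sP$ along $A\times\{0\}$.

\begin{proposition}\label{prop:KS}
Let $R$ be noetherian, let $\sum_tf(t)=0$, and take $X'=X$. There is an isomorphism $\widehat\sP\cong\varprojlim_n\Ver^n_*\cO_{A_n}$ under which the Eisenstein-Kronecker class
\[
EK_\Gamma(f)\in H^{d-1}(A\setminus D,\Gamma;\widehat\sP\otimes\Omega^d_{A/R})
\]
maps to the restrictions of the $\kappa_n(f)$ to $A_n\setminus(D+Y_n)$. Its $p$-adic expansion at a $\Gamma$-fixed point $x\in A[l]\setminus D$ maps to $\vartheta_\Gamma(f(\cdot+x))\,\eta$ for $Z=X\times Y$.
\end{proposition}

\begin{proof}
The kernel of $(\Ver^n)^\vee$ is $\widehat A^\vee[p^n]$, and it is the Cartier dual $\Spec R[Y_n]$ of $\ker\Ver^n$. The restriction of $\sP$ to $A\times\Spec R[Y_n]$ is the descent of the trivial bundle on $A_n\times\Spec R[Y_n]$ by the tautological character of $Y_n$; compare \cite[\S15]{Mum70}. We fix the sign in the duality so that its local sections are the functions
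\[
z\longmapsto\sum_{y\in Y_n}h(z+y)[y],\qquad h\in\Ver^n_*\cO_{A_n}.
\]
Restriction from level $n+1$ to level $n$ is then the trace on $h$. As $p$ is nilpotent, the $\widehat A^\vee[p^n]$ are cofinal among the infinitesimal neighbourhoods of zero. This gives the isomorphism.

Let $J$ be $A[l]$ or $C_j$. Its inclusion in $A_n$ trivializes $\sP$ over $J\times\Spec R[Y_n]$, compatibly with both partial group laws. Such a trivialization is unique, because $\Hom(J,Y_n)=0$. It is therefore the one given by the splitting principle in \cite[Corollary 2.9, Proposition 5.9]{KS}. Over $t\in A[l]$, its unit section is the characteristic function of $t$ in the fibre $t+Y_n$.

By definition, $EK_\Gamma(f)$ has residue $f$ times this unit section. So its image at level $n$ has residue $[f]$, and Proposition \ref{prop:kappa} identifies it with $\kappa_n(f)$. Finally, the expansion at $x$ takes $h$ to $\sum_yh(x+y+z)[y]$ with $z\in\widehat A$. This is the restriction map of Definition \ref{def:theta}, after translation by $x$.
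\end{proof}

\subsection{Special cycles}

\begin{notation}
Fix $r\ge1$ and $\Gamma\le\GL_r(\of)$, and put $d=rg$. For a test object $B$, the power $B^r$ is as in Notation \ref{not:A} with $X=Y=\of_p^r$. An element $\gamma$ acts on $Y$ by $\gamma$ and on $X$ by ${}^t\gamma^{-1}$, so $\eps(\gamma)=N(\det\gamma)=\pm1$. We take $e_1,\dots,e_d$ to be a $\Z$-basis of $\of^r$. On $E:=(F\otimes\R)^r$ we write $a\cdot v$ for the standard $F\otimes\R$-valued scalar product, and we put $\langle a,v\rangle:=\Tr(a\cdot v)$ and $v_i:=\langle e_i,v\rangle$. We define $\phi_f$ on $\of^r\times l^{-1}\bfr^r$ by \eqref{eq:phi}.
\end{notation}

\begin{convention}\label{conv:or}
For $c\in E$, cover $E\setminus\{c\}$ by the sets $\{v_i\ne c_i\}$. The characteristic function of the orthant $\{v_i<c_i\text{ for all }i\}$ is a \v Cech $(d-1)$-cocycle. We identify $H^d_{\{c\}}(E,\Z)$ with $\Z$ by giving it residue $1$. We coorient every open ray issuing from $c$ so that its class in $H^{d-1}(E\setminus\{c\},\Z)$ has residue $1$. A linear automorphism of $E$ multiplies these coorientations by the sign of its determinant.
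\end{convention}

Let $\cS$ be the convex cone of symmetric $r\times r$ matrices over $F\otimes\R$ that are positive definite at each real place. The group $\Gamma$ acts by $Q\mapsto\gamma Q\,{}^t\gamma$. For non-zero $a,b\in F^r$ put
\[
\rho_a:=\{(Q,v)\in\cS\times E: v\in\R_{>0}Qa\},\qquad S_{a,b}:=\{Q\in\cS:(Q,b)\in\rho_a\}.
\]
The set $\rho_a$ is a family of rays, and so a closed cooriented submanifold of codimension $d-1$ in $\cS\times(E\setminus\{0\})$. The vector $a$ is non-zero at each real place, so $Q\mapsto Qa$ is a submersion. Hence $\rho_a$ is transversal to $\cS\times\{b\}$, and $S_{a,b}$ is closed and cooriented of codimension $d-1$ in $\cS$. It is empty unless $a\cdot b\gg0$. With $|a|_Q^2:=\langle a,Qa\rangle$ and $|v|_{Q^{-1}}^2:=\langle Q^{-1}v,v\rangle$, we have
\begin{equation}\label{eq:estimate}
\langle a,v\rangle=|a|_Q\,|v|_{Q^{-1}}\qquad\text{on }\rho_a.
\end{equation}

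We will use infinite sums of cycle classes, in the following sense. Let a discrete group $\Delta$ with a sign character $\eps$ act on a manifold $M$ and on a set $I$. Let $(M_i)_{i\in I}$ be an equivariant family of closed submanifolds of codimension $d-1$, with coorientations that transform by $\eps$. Let $(P_i)_{i\in I}$ be an equivariant family of closed subsets such that $(M_i\cap P_i)_{i\in I}$ is locally finite.

The Thom class of $\coprod M_i$ in $M\times I$ is a morphism $\Z_{\coprod M_i}\to\Z_{M\times I}(\eps)[d-1]$ in the derived category of equivariant sheaves. Tensor it with $\Z_{\coprod P_i}$ and take the direct sum over $I$; both operations are exact. By local finiteness, $(1)_{i\in I}$ is an invariant section of $\bigoplus_i\Z_{M_i\cap P_i}$. Its image is a class
\begin{equation}\label{eq:sum}
\sum_{i\in I}[M_i]\in H^{d-1}\Big(M,\Delta;\bigoplus_{i\in I}\Z_{P_i}(\eps)\Big).
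\end{equation}
This construction commutes with shrinking $\Delta$, and with restriction to a stable submanifold that is transversal to all the $M_i$.

\begin{definition}\label{def:cycle}
For $\xi\ne0$, let $I_\xi:=\{(a,b)\in\of^r\times l^{-1}\bfr^r:a\cdot b=\xi\}$. By \eqref{eq:estimate}, the family $(S_{a,b})_{(a,b)\in I_\xi}$ is locally finite. Since $\cS$ is contractible, \eqref{eq:sum} with all $P_i=\cS$ gives a class in $H^{d-1}(\Gamma,\Z[I_\xi](\eps))$. We write
\[
\sum_{(a,b)\in I_\xi\cap Z}\phi_f(a,b)\,[S_{a,b}]\,\delta_{(a,b)}
\]
for its image under the map that sends $(a,b)$ to $\phi_f(a,b)\delta_{(a,b)}$ if $(a,b)\in Z$, and to $0$ otherwise.
\end{definition}

\subsection{The expansion at the cusp}

Let $k=W/p^mW$, $K=k((q))$ and $A=\mathrm{Tate}(q)^r$ over $K$. Let $f\colon A[l]\to k$ be $\Gamma$-invariant, and let $Z=X'\times Y'$ be admissible for $f$.

\subsubsection{Passage to a real torus}

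The ring $K$ is a Laurent series ring in one variable over the group algebra of $\{\xi\in l^{-1}\bfr:\Tr\xi=0\}$. So it is a Tate ring with a noetherian ring of definition, and affinoids of finite type over it are acyclic for the structure sheaf \cite[\S2]{Huber}. Let $T=\Hom(\of^r,\Gm)$. Mumford's construction \cite{Mum72}, \cite[Chapter III]{FC} gives, on adic generic fibres over $K$, the uniformization $A^\ad=T^\ad/q^{\bfr^r}$. Hence
\[
A_n^\ad=T^\ad/q^{\Pi},\qquad\Pi:=p^n\bfr^r,
\]
and $\Ver$ is induced by the identity of $T$. The points of $Y_n$ are the $q^y$ with $y\in\bfr^r/\Pi$. The $l$-torsion points are the $\zeta q^c$ with $\zeta\in T[l]$ and $c\in\Sigma/\Pi$, where $\Sigma:=l^{-1}\Pi$.

Define a continuous map $\tau\colon T^\ad\to E$ by $\langle a,\tau(z)\rangle=\operatorname{val}(u^a(z))$. Here $\operatorname{val}$ is the valuation of the rank one generization of $z$, normalized by $\operatorname{val}(q^\xi)=\Tr\xi$. Then $\tau(\zeta q^b)=b$, and $\tau$ descends to an equivariant map
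\[
\tau\colon A_n^\ad\to\T_n:=E/\Pi .
\]
Between the preimages of two concentric open boxes in $E$ lies an affinoid polyannulus. Hence $R^i\tau_*\cO=0$ for $i>0$. A section of $\sL:=\tau_*\cO$ over an open box is a series $\sum c_{a,\xi}q^\xi u^a$ with coefficients in $k$, subject to the following convergence condition. For each $C$, a compact subset of the box meets only finitely many of the sets
\[
P_{a,\xi}:=\{v\in E:\Tr\xi+\langle a,v\rangle\le C\}
\]
with $c_{a,\xi}\ne0$. Fix $C>0$. Truncation of series is then a morphism of $\Pi\rtimes\Gamma$-equivariant sheaves on $E$,
\[
\sL\longrightarrow\sQ:=\bigoplus_{a\in\of^r\cap X'}\ \bigoplus_{\xi\in l^{-1}\bfr}k_{P_{a,\xi}}\,q^\xi u^a .
\]
We also view these as $\Gamma$-equivariant sheaves on $\T_n$. Write $\sQ=\sQ^0\oplus\sQ^*$, where $\sQ^0$ collects the terms with $a=0$.

Let $\T_n^\circ$ be the complement of $\Sigma/\Pi$ in $\T_n$. Its preimage under $\tau$ is disjoint from $A[l]$. Pull back to $A_n^\ad$, divide by $\eta$, push forward along $\tau$ and truncate. This gives a morphism from the localization sequence for $A[l]\subset A_n$ to that for $\Sigma/\Pi\subset\T_n$. We denote the image of $\kappa_n(f)$ by
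\[
\kappa_n^0+\kappa_n^*\in H^{d-1}(\T_n^\circ,\Gamma;\sQ^0(\eps))\oplus H^{d-1}(\T_n^\circ,\Gamma;\sQ^*(\eps)).
\]
The morphism respects the eigenspaces of $C_j=T[p^j]$, so it kills the summand $\Omega_n[X\setminus X']$. The residue of $\kappa_n^0+\kappa_n^*$ is therefore the image of $[f]$.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item We have $H^i(\T_n,\sQ^*)=0$ for all $i$.
\item For $c\in E$, we have $H^i_{\{c\}}(E,\sQ)=0$ for $i<d$. An element of $H^d_{\{c\}}(E,\sQ)$ is determined by its components in $H^d_{\{c\}}(E,k_{P_{a,\xi}})=k$, for those $(a,\xi)$ such that $c$ is interior to $P_{a,\xi}$.
\end{enumerate}
Consequently, a class in $H^{d-1}(\T_n^\circ,\Gamma;\sQ^*(\eps))$ is determined by these components of its residues, computed after forgetting $\Gamma$.
\end{lemma}

\begin{proof}
(1) Cohomology on the compact space $\T_n$ commutes with direct sums. So consider the summand given by the $\Pi$-orbit of one index $(a,\xi)$ with $a\ne0$. The stabilizer of this index is $\Pi_a=\{b\in\Pi:a\cdot b=0\}$, and the cohomology of the summand is the compactly supported cohomology of $P_{a,\xi}/\Pi_a$. This space is the product of a manifold and $[0,\infty)$, so that cohomology vanishes.

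(2) Let $U_j$ be open balls with centre $c$ and radii decreasing to $0$. We have $k_{\{c\}}=\varinjlim k_{\overline U_j}$, and cohomology with support in the $\overline U_j$ is interlaced with the compactly supported cohomology of the $U_j$. Hence
\[
R\Gamma_{\{c\}}(E,\sQ)=R\varprojlim_j\ \bigoplus_{a,\xi}R\Gamma_{\mathrm{cpt}}(U_j\cap P_{a,\xi},k).
\]
A summand is $k[-d]$ if $U_j\subset P_{a,\xi}$. Otherwise $U_j\cap P_{a,\xi}$ is empty or homeomorphic to a closed half-space, and the summand vanishes. So the cohomology vanishes below degree $d$. In degree $d$ it is an inverse limit of direct sums, which embeds in the stated product.

For the last assertion, (1) shows that the equivariant residue map is injective. By (2), its target embeds in the non-equivariant local cohomology.
\end{proof}

\begin{lemma}\label{lem:res}
Let $c\in\Sigma$. The $(a,\xi)$-component of the residue of $\kappa_n^0+\kappa_n^*$ at $c$ is $\phi_f(a,-c)$ if $\xi=-a\cdot c$, and $0$ otherwise.
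\end{lemma}

\begin{proof}
Let $t=\zeta q^c$ and $w_i=u^{e_i}/u^{e_i}(t)$. The fundamental class does not depend on the local equations, so on the adic space we may compute $[t]$ with the equations $w_i-1$. It is then represented by $\prod_i\frac{w_i}{w_i-1}\,\eta$. The function $w_i-1$ is invertible over $\{v_i\ne c_i\}$, so the same cocycle represents the image of $[t]$ for the covering of Convention \ref{conv:or}. Now
\[
\frac{w_i}{w_i-1}=\sum_{j\le0}w_i^j\quad\text{on }v_i<c_i,\qquad\frac{w_i}{w_i-1}=-\sum_{j>0}w_i^j\quad\text{on }v_i>c_i .
\]
Each monomial $u^a/u^a(t)$ thus occurs on exactly one orthant, with coefficient $(-1)^{\#\{i:\,v_i>c_i\}}$. The characteristic functions of two adjacent orthants add up to a cocycle with residue $0$. So the cocycle attached to each monomial has residue $1$. It remains to note that $u^a/u^a(t)=u^a(\zeta)^{-1}q^{-a\cdot c}u^a$, to multiply by $f(\zeta q^c)$ and to sum over $\zeta$.
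\end{proof}

\subsubsection{The class as a sum of rays}

Since $\cS$ is contractible, pullback identifies the cohomology of $(\T_n^\circ,\Gamma)$ with that of $(\cS\times(E\setminus\Sigma),\Pi\rtimes\Gamma)$. We write $c+\rho_a$ for the translate of $\rho_a$ in the second variable, restricted to this space.

\begin{proposition}\label{prop:rays}
We have
\[
\kappa_n^*=\sum_{0\ne a\in\of^r\cap X'}\ \sum_{c\in\Sigma}\phi_f(a,-c)\,[c+\rho_a]\,q^{-a\cdot c}u^a .
\]
\end{proposition}

\begin{proof}
We first define the right-hand side. Apply \eqref{eq:sum} to the submanifolds $c+\rho_a$ and the closed sets $\cS\times P_{a,-a\cdot c}$. On their intersection, \eqref{eq:estimate} gives
\begin{equation}\label{eq:finite}
|a|_Q\,|v-c|_{Q^{-1}}=\langle a,v-c\rangle\le C .
\end{equation}
On a compact subset of $\cS\times(E\setminus\Sigma)$, both factors on the left are bounded below by a positive constant, independently of $(a,c)$. So both are bounded above, and the family is locally finite. We map the summand of index $(a,c)$ to $\sQ^*$ by $1\mapsto\phi_f(a,-c)q^{-a\cdot c}u^a$. This map is $\Pi\rtimes\Gamma$-equivariant, and the image of \eqref{eq:sum} is the right-hand side.

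To compute its residues, we forget the group and fix $Q$. Let $c\in\Sigma$ be interior to $P_{a,\xi}$. Near $c$, the $(a,\xi)$-component is the sum of the classes of the rays $c'+\R_{>0}Qa$ with $a\cdot c'=-\xi$, weighted by $\phi_f(a,-c')$. By \eqref{eq:finite}, only finitely many of them meet a small ball around $c$. A ray with $c'\ne c$ is a closed submanifold near $c$, so it has residue $0$ there. The ray with $c'=c$ occurs exactly when $\xi=-a\cdot c$, and has residue $1$. These are the residues found in Lemma \ref{lem:res}, so Lemma \ref{lem:top} gives the equality.
\end{proof}

\begin{theorem}\label{thm:qexp}
For $\xi\ne0$, the following holds in $H^{d-1}(\Gamma,k[Z_n](\eps))$:
\[
\co_\xi(\vartheta_n)=\sum_{(a,b)\in I_\xi\cap Z}\phi_f(a,b)\,[S_{a,b}]\,\delta_{(a,b)} .
\]
If $0\notin X'$ and $0\notin Y'$, then $\co_0(\vartheta_n)=0$.
\end{theorem}

\begin{proof}
Let $\xi\ne0$ and take $C>|\Tr\xi|$. Both sides are compatible in $n$, so we may assume that $\xi\notin p^nl^{-1}\bfr$. We treat separately the parts of $Z_n$ where the second coordinate $y$ is zero and where it is non-zero.

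Suppose that the part $y=0$ occurs. There $\vartheta_n$ is the restriction to $C_n$ of the class $\kappa_0(f)$ of $A_n$. The scheme $A_n$, with its $\Gamma$-action and its formal torus, is the base change of $A$ along the $k$-linear map $q^\xi\mapsto q^{p^n\xi}$ \cite[\S1.11]{Katz}. The function $f$ on $A_n[l]$ comes from a $k$-valued invariant function on $A[l]$ with the same sum and the same value at $0$. So this part of $\vartheta_n$ is obtained by base change along that map, and $\co_\xi$ kills it. The right-hand side has no term there either, because $b\in p^nl^{-1}\bfr^r$ would force $\xi\in p^nl^{-1}\bfr$.

Now let $y\in(\bfr^r\cap Y')\setminus\Pi$. Since $\bfr^r\cap\Sigma=\Pi$, the point $y$ is not in $\Sigma$. The subscheme $q^yC_n$ lies in the fibre of $\tau$ over $y$. Restriction to it is the map from the stalk $\sL_y$ to $K[X_n]$ given by
\[
q^{\xi'}u^a\longmapsto q^{\xi'+a\cdot y}\,\delta_a .
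\]
Its composite with $\co_\xi$ and the projection to $k[X'_n]$ factors through $\sQ_y$, as $\Tr\xi\le C$. We can therefore compute $\co_\xi(\vartheta_n)$ from $\kappa_n^0$ and $\kappa_n^*$.

The only part of $\kappa_n^0$ that contributes is its component in the constant sheaf $k\,q^\xi$. This component has no residues by Lemma \ref{lem:res}, as $\xi\ne0$. So it extends uniquely to a class in $H^{d-1}(\T_n,\Gamma;k(\eps))$. The trace of $\Ver$ is the sum over the deck transformations of $\T_{n+1}\to\T_n$, so these classes are compatible with the transfer maps. The transfer on $H^i(\T_{n+1},k)$ is divisible by $p^{d-i}$. The system $H^{d-1}(\T_n,\Gamma;k(\eps))$ is thus pro-zero, and the classes vanish.

For $\kappa_n^*$, restrict the formula of Proposition \ref{prop:rays} to the union of the $\cS\times\{y\}$. This union is stable under $\Pi\rtimes\Gamma$ and transversal to all the cycles. The cycle $c+\rho_a$ meets $\cS\times\{y\}$ in $S_{a,b}$ with $b=y-c$, and its coefficient becomes
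\[
\phi_f(a,-c)\,q^{a\cdot(y-c)}\,\delta_{(a,y)}=\phi_f(a,b)\,q^{a\cdot b}\,\delta_{(a,b)}\qquad\text{in }K[Z_n].
\]
Here we used that $b\equiv-c$ modulo $\bfr^r$ and that $b\equiv y$ modulo $p^nY$. Finally, $(y,c)\mapsto y-c$ is a bijection from $(\bfr^r\times\Sigma)/\Pi$ onto $l^{-1}\bfr^r$. Taking the coefficient of $q^\xi$ gives the formula.

If $0\notin X'$ and $0\notin Y'$, then $\sQ^0=0$ and there is no part $y=0$. The computation for $\kappa_n^*$ also applies to $\xi=0$. It gives $0$, because $S_{a,b}$ is empty when $a\cdot b=0$.
\end{proof}

\section{\textit{p}-adic measures and comparison}

We now take $r=1$, so that $d=g$, and let $\Gamma\le\of^\times$ have finite index. We fix a $\Gamma$-invariant function $f\colon(\of/l\of)^2\to W$.

\subsection{Construction of the measures}

Call $\Gamma$ \emph{neat} if it is torsion-free and all its elements have norm $1$. Then $\eps$ is trivial on $\Gamma$. By Dirichlet's theorem, $\Gamma$ acts on $\cS/\R_{>0}\cong\R^{g-1}$ as a lattice of translations.

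For $ab\gg0$, the cycle $S_{a,b}$ is the preimage of the point $b/a$ of $\cS/\R_{>0}$. Its definition makes sense for invertible $a,b\in F\otimes\R$. The totally positive pairs form a connected set, so we can orient $\cS/\R_{>0}$ in such a way that this point has sign $+1$ for all of them. Multiplication by the sign vector of $a$ is an automorphism of $E$ of determinant $\sgn N(a)$. By Convention \ref{conv:or}, the point therefore has sign $\sgn N(a)$ in general. Let $[\Gamma]\in H_{g-1}(\Gamma,\Z)$ be the fundamental class for this orientation.

\begin{definition}
Let $\Gamma$ be neat, let $Z$ be admissible for $f$, and let $H\colon Z\to W$ be continuous and $\Gamma$-invariant. Let $B$ be a test object over a ring $R$ in which $p$ is nilpotent. For large $n$, the function $H$ induces an invariant linear form $R[Z_n]\to R$. Apply it to the class $\vartheta_n$ of $B$ and evaluate on $[\Gamma]$. The resulting element of $R$ is independent of $n$ and commutes with base change. We denote this rule by
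\[
\int_ZH\,d\nu_\Gamma(f)\in V .
\]
\end{definition}

On $G$, which is admissible for every $f$, we can treat all $\Gamma$ without dividing by an index. This is what allows $p=2$. The subgroup $\Gamma':=\{\gamma\in\Gamma:\gamma\equiv1\bmod p^2\}$ is neat. Choose coset representatives for the image of $\Gamma$ in $(\of/p^2\of)^\times$. Let $G'$ be the set of $(x,y)\in G$ such that $y$ reduces to one of them. Then $G$ is the disjoint union of the $\gamma G'$ for $\gamma\in\Gamma/\Gamma'$.

\begin{definition}
For any $\Gamma$ and any continuous $H\colon G/H(\Gamma)\to W$, put
\[
\int H\,d\mu_\Gamma(f):=\int_G\one_{G'}\,N(x)^{-1}H\,d\nu_{\Gamma'}(f).
\]
\end{definition}

Theorem \ref{thm:katz} will show that this does not depend on the choice of $G'$.

\subsection{Comparison with Katz's measure}

\begin{theorem}\label{thm:range}
Let $\Gamma$ be neat and let $Z$ be admissible for $f$. For every locally constant $\Gamma$-invariant $H\colon Z\to W$, extended by zero, we have
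\[
\int_ZH\,d\nu_\Gamma(f)=\widehat G_{1,Hf,\Gamma}.
\]
\end{theorem}

\begin{proof}
For $\xi\gg0$, the group $\Gamma$ acts freely on $I_\xi$. The orbit of $(a,b)$ gives one point of the torus $\Gamma\backslash\cS/\R_{>0}$, with sign $\sgn N(a)$. So by Theorem \ref{thm:qexp}, applied modulo every $p^m$, the coefficient $\co_\xi$ of the left-hand side is \eqref{eq:coef}. For the other $\xi\ne0$ it vanishes. By the $q$-expansion principle, the difference of the two sides is a constant in $W[1/p]$.

We conclude with a weight argument, as in Serre \cite{Serre73}. Take $n$ so large that $H$ and $Z$ are defined modulo $p^n$, and that $G_{1,Hf,\Gamma}$ depends on $\beta$ only modulo $p^n$. Replace $\beta$ by $t\beta$, where $t=1+p^n$. This does not change $\kappa_n(f)$, nor the identifications of $C_n$ and $Y_n$. It multiplies $\eta$ by $t^{-g}$, and hence the left-hand side by $t^g$. It multiplies the canonical differential by $t^{-1}$, and hence the weight one form on the right by $t^g$. So the constant is killed by $t^g-1$, and it is zero.
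\end{proof}

\begin{theorem}\label{thm:katz}
For every $p$, $\Gamma$ and $f$, we have $\mu_\Gamma(f)=(\mathrm{inv}\times\mathrm{id})_*\mu_{\Gamma,KE}(f)$.
\end{theorem}

\begin{proof}
Let $H$ be continuous on $G/H(\Gamma)$. Then $H_1:=N(x)^{-1}H$ has parity one. By Theorem \ref{thm:range} and continuity,
\[
\int H\,d\mu_\Gamma(f)=\widehat G_{1,(\one_{G'}H_1)f,\Gamma'}.
\]
The function $\sgn N(a)H_1(a,b)\phi_f(a,b)$ is $\Gamma$-invariant, and $\Gamma'\backslash(I_\xi\cap G')=\Gamma\backslash(I_\xi\cap G)$. By \eqref{eq:coef}, the series above therefore has the same expansion as $\widehat G_{1,H_1f,\Gamma}$. Now use \eqref{eq:KE}.
\end{proof}

\begin{remark}\label{rem:GS}
In \cite[\S3.1]{GS}, the expansion of $EK_\Gamma(f)$ is divided by the product of the canonical differentials at the $g$ embeddings of $F$. The form $\eta$ is $\pm\sqrt{d_F}$ times this product. Proposition \ref{prop:KS} thus gives
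\[
\mu_{\Gamma,\mathcal A}(f,x)=\pm\sqrt{d_F}\,\mu_\Gamma(f(\cdot+x))
\]
whenever the left-hand side is defined, with a sign that depends on the orientation conventions. Here $l$ is enlarged so that $x$ is an $l$-torsion point. This explains the factor in \eqref{eq:GS} and evaluates these measures for $x\ne0$.
\end{remark}

\begin{remark}
For $m\mid l$, put $[m](x,y)=(mx,y/m)$. If $f=\one_{B[m]}$, then $\phi_f$ is $m^g$ times the characteristic function of $m\of\times m^{-1}\bfr$. Hence on $G$
\[
\nu_\Gamma(\one_{B[m]})=m^g[m]_*\nu_\Gamma(\one_0),\qquad\mu_\Gamma(\one_{B[m]})=[m]_*\mu_\Gamma(\one_0).
\]
The function used in \cite[Theorem 2]{GS} is $b_1^g\one_{B[b_2]}-b_1^g\one_0-\one_{B[b_1b_2]}+\one_{B[b_1]}$. By linearity, its measure $\nu_\Gamma$ is obtained from $\nu_\Gamma(\one_0)$ by the operator $b_1^g(1-[b_1]_*)(b_2^g[b_2]_*-1)$ displayed there. After the twist by $N(x)^{-1}$, this operator should read $(b_1^g-[b_1]_*)([b_2]_*-1)$.
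\end{remark}

\begin{remark}
The classes of Theorem \ref{thm:qexp} are non-trivial for every $r$. Take $\Gamma=\GL_r(\of)$, $l=1$ and $f=1$, and let $F'/F$ be totally real of degree $r$. Use dual bases to identify the two copies of $F^r$ with $F'$, so that $a\cdot b=\Tr_{F'/F}(ab)$. Let $U$ be the group of totally positive units of $F'$ that lie in $\Gamma$. The totally positive cone of $F'\otimes\R$ is a $U$-stable submanifold of $\cS$, transversal to all the $S_{a,b}$. Restrict $\vartheta_\Gamma(f)$ to $U$, apply an invariant function $H$ and evaluate on $[U]$. The result has $\xi$-th coefficient
\[
\sum_{(a,b)\in U\backslash(I_\xi\cap Z),\ ab\gg0}\sgn N_{F'/\Q}(a)\,H(a,b),
\]
as for the diagonal restriction of an Eisenstein series of $F'$. For $H=N_{F'/\Q}(x)$ all terms are positive. So the class has infinite order in the limit over $m$.
\end{remark}

\subsection{The axes and Leopoldt's conjecture}

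Let $\Gamma$ be neat. Leopoldt's conjecture for $(F,p)$ says that the closure of $\Gamma$ in $\of_p^\times$ has $\Z_p$-rank $g-1$. Let $\cC$ be the group of locally constant $\Gamma$-invariant functions $h\colon\of_p\to\Z$ with $h(0)=0$. We view them as functions on $\of$, so that $L(h)$ is defined. Boundedness always refers to the $p$-adic absolute value.

The following congruences go back to \cite{CN,DR}. They also follow from Theorem \ref{thm:range}.

\begin{lemma}\label{lem:cong}
Let $h\in\cC$. Let $\psi\colon\of/l'\of\to\Z$ be $\Gamma$-invariant with mean value $\overline\psi$, where $p\nmid l'$, and let $u\in\of_p^\times$. Then
\[
L(h\psi)\equiv\overline\psi\,L(h)\quad\text{and}\quad L(h(u\,\cdot))\equiv N(u)^{-1}L(h)\pmod{\Z_p}.
\]
\end{lemma}

\begin{proof}
We may assume $h\ne0$. Work at level $l'$ with $\bfr=\of$. By Fourier inversion there is an invariant $f$, supported on the $l'$-torsion of the torus, with $\phi_f(\cdot,0)=\psi-\overline\psi$. It satisfies $f(0)=0$, so $\operatorname{supp}(h)\times\of_p$ is admissible. For $H(x,y)=h(x)$, the constant term \eqref{eq:const} is $2^{-g}L(h(\psi-\overline\psi))$. It is integral by Theorem \ref{thm:range}, which gives the first congruence.

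If $u\in\of$ is totally positive and prime to $p$, then $L(h(u\,\cdot))=L(h\one_{u\of})$, and the second congruence follows from the first. Such $u$ are dense in $\of_p^\times$, and both sides are locally constant in $u$ modulo $\Z_p$.
\end{proof}

\begin{proposition}\label{prop:leo}
The following are equivalent.
\begin{enumerate}
\item Leopoldt's conjecture fails for $(F,p)$.
\item $L$ is bounded on $\cC$.
\item There is a non-empty $\Gamma$-stable open subset of $\of_p$ such that $L$ is bounded on the elements of $\cC$ supported in it.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1). Let $x\in\of_p$ be invertible in $F\otimes\Q_p$. Let $U\subset\of_p^\times$ be an open subgroup containing $\Gamma$, with $N(U)=1+p^j\Z_p$ and $j\ge2$. Choose $u_0\in U$ of norm $1+p^j$. Lemma \ref{lem:cong}, applied to $u_0$, gives $p^jL(\one_{xU})\in\Z_p$.

By (1), the closed subgroup generated by $\Gamma$ and $u_0$ has rank less than $g$. So it lies in an open subgroup $U'\subset U$ of index $p^j$. Then $N(U')=N(U)$, and $U/U'$ has representatives of norm $1$. Using Lemma \ref{lem:cong} and the previous paragraph for $U'$, we get
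\[
L(\one_{xU})\equiv p^jL(\one_{xU'})\equiv0\pmod{\Z_p}.
\]
It follows that $L(h)\in\Z_p$ for all $h\in\cC$ supported on invertible elements of $F\otimes\Q_p$.

For each $\pf\mid p$, choose $u_\pf\in\of_\pf^\times\subset\of_p^\times$ with $N(u_\pf)\ne1$. For any $h\in\cC$, the function $\prod_\pf(u_\pf^*-1)h$ vanishes wherever some coordinate $x_\pf$ is zero. Hence $\prod_\pf(N(u_\pf)^{-1}-1)L(h)\in\Z_p$. This proves (2), and (2) implies (3).

Assume (3). The open set contains $xU$ for some totally positive $x\in\of$ and some open subgroup $U\supset\Gamma$ of $\of_p^\times$. Let $\mathfrak x$ be the prime-to-$p$ part of $x\of$. For $h$ supported on $U$,
\[
L(h)=L(h(\cdot/x)\one_{\mathfrak x})\equiv(N\mathfrak x)^{-1}L(h(\cdot/x))\pmod{\Z_p}.
\]
So $L$ is bounded on the functions supported on $U$. By Lemma \ref{lem:cong}, it is bounded on those supported on $\of_p^\times$.

For an odd locally constant function $\chi\colon\Z_p^\times\to\Z$, put
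\[
\lambda(\chi):=\sum_{(\mathfrak n,p)=1}\chi(N\mathfrak n)\,N\mathfrak n^{-s}\Big|_{s=0}=\frac1{[\of^\times:\Gamma]}\sum_\af L(h_\af\one_\af).
\]
Here $\af$ runs over integral representatives of the ideal classes, prime to $p$, and $h_\af$ is the function $\chi(N(\cdot)/N\af)$ on $\of_p^\times$. By Lemma \ref{lem:cong}, $\lambda$ is bounded, so it extends to odd continuous functions.

Let $c>1$ be the norm of an ideal prime to $p$, and let $\zeta_F^{(p)}$ be the Dedekind zeta function without its Euler factors at $p$. By the main theorem of \cite{DR}, the distribution $\chi\mapsto\lambda(\chi)-c\lambda(\chi(c\,\cdot))$ is bounded, and its value on $t^{j-1}$ is $(1-c^j)\zeta_F^{(p)}(1-j)$ for even $j\ge2$. Hence $\zeta_F^{(p)}(1-j)=\lambda(t^{j-1})$ is bounded in $j$, and the $p$-adic zeta function of $F$ has no pole at $s=1$. By \cite{Colmez}, its residue is a non-zero multiple of the $p$-adic regulator of $F$. So the regulator vanishes, which is (1).
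\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\Gamma$ be neat, and suppose that $Z=X'\times Y'$ is not admissible for $f$. The distribution $H\mapsto\widehat G_{1,Hf,\Gamma}\in V[1/p]$, on locally constant invariant functions $H\colon Z\to\Z$, is bounded if and only if Leopoldt's conjecture fails for $(F,p)$.
\end{theorem}

\begin{proof}
The non-constant coefficients are integral. By the $q$-expansion principle, the distribution is bounded if and only if its constant term is. If $(0,0)\in Z$, we may subtract a multiple of $\one_Z$ from $H$. So it suffices to consider $H$ with $H(0,0)=0$.

The function $\phi_f(\cdot,0)$ on $\of$ has mean value $f(0)$. The function $\phi_f(0,\cdot/l)$ on $\of$ has mean value $(l^gN\bfr)^{-1}\sum_tf(t)$. Rescaling the argument by $l$ does not change $L$. Hence \eqref{eq:const} and Lemma \ref{lem:cong}, extended by linearity, give
\[
2^g\co_0(\widehat G_{1,Hf,\Gamma})\equiv f(0)\,L(H(\cdot,0))+\frac{\sum_tf(t)}{l^gN\bfr}\,L(H(0,\cdot/l))\pmod W .
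\]
If Leopoldt's conjecture fails, this is bounded by Proposition \ref{prop:leo}.

Conversely, suppose that it is bounded. If $0\in Y'$ and $f(0)\ne0$, take $H(x,y)=h(x)\one_{Y'}(y)$ with $h\in\cC$ supported in $X'$. This gives condition (3) of Proposition \ref{prop:leo} for $X'$. Otherwise $0\in X'$ and $\sum_tf(t)\ne0$, and the functions $\one_{X'}(x)h(y)$ give condition (3) for $lY'$.
\end{proof}

\end{document}
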